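\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\eps}{\epsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\Large\bf Equivariant log concavity and plethystic logarithms}\\

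{\small
\begin{quote}
\noindent{\em Abstract.}
We prove, without a computer and in all degrees, that the Orlik--Solomon algebra, the reduced Orlik--Solomon algebra, and the Cordovil algebra of the braid arrangement are strongly equivariantly log concave. Matherne, Miyata, Proudfoot, and Ramos verified this by computer through degree 14. Their theorem covers two further families. We give a short proof that those two families are isomorphic, but we do not reprove their log concavity.
\end{quote}}

\section{Introduction}
Write $\Conf(n,X)$ for the space of injective maps from $\{1,\ldots,n\}$ to $X$. The paper \cite{MMPR} studies five families of graded representations of the symmetric group $\fS_n$:
\begin{itemize}
\item $A_n:=H^*(\Conf(n,\C);\Q)$, the Orlik--Solomon algebra of the braid arrangement.
\item $B_n:=H^*(\Conf(n,\C)/\C^\times;\Q)$, its reduced version.
\item $C_n:=H^{2*}(\Conf(n,\R^3);\Q)$, the Cordovil algebra.
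\item $D_n:=H^{2*}(\Conf(n,SU_2)/SU_2;\Q)$.
\item $M_n$, the quotient of the Orlik--Terao algebra $OT_n:=\Q[1/(z_i-z_j)]$ by the $n$ elements $\sum_{j\neq i}1/(z_i-z_j)$.
\end{itemize}
It contains two computer assisted theorems. The first, \cite[Theorem 1.5]{MMPR}, is the part of the following statement in degrees at most 7. The full statement was conjectured in \cite{MPY} and proved by Pagaria \cite{Pa}; see \cite{CDHP,CP} for an approach through zonotopal algebras.

\begin{theorem}[Pagaria]\label{iso}
The graded $\fS_n$-representations $D_n$ and $M_n$ are isomorphic for every $n$.
\end{theorem}

A graded representation $V$ is {\bf strongly equivariantly log concave} if $V^{k+1}\otimes V^{j-1}$ embeds equivariantly in $V^k\otimes V^j$ whenever $k\geq j$. The main theorem of \cite{MMPR}, Theorem 1.7, gives these embeddings for $A_n$, $B_n$, $C_n$, and $D_n$ when $j+k\leq14$, and for $M_n$ when $j+k\leq 8$. Homan \cite{Ho} reached $j+k\leq19$ for $A_n$ and $C_n$, again by computer. We remove both the computer and the degree bound for the first three families.

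\begin{theorem}\label{main}
For every $n$, the representations $A_n$, $B_n$, and $C_n$ are strongly equivariantly log concave.
\end{theorem}

This settles three of the five cases of \cite[Conjecture 1.6]{MMPR}. The case of $A_n$ was first conjectured in \cite{GPY}.

\begin{remark}\label{short}
Theorem \ref{main} does not recover all of \cite[Theorem 1.7]{MMPR}, because it omits $D_n$ and $M_n$. Theorem \ref{iso} makes those two cases equivalent. Since $D_n$ restricts to $C_{n-1}$, Theorem \ref{main} gives the required embeddings equivariantly for $\fS_{n-1}$. We have not been able to pass from $\fS_{n-1}$ to $\fS_n$, so this part of their theorem still rests on their computation.
\end{remark}

The proofs in \cite{MMPR,Ho} reduce to a finite calculation by representation stability. We argue differently. Log concavity says that $V\otimes V$ has the character of a representation of $\fS_n\times GL_2$. Summed over $n$, this character is a plethystic exponential, so it is enough to treat its logarithm. The logarithm is supported on permutations whose cycles all have the same length, and its values there satisfy one quadratic recursion. An induction shows that the identity term outweighs all the others together, after which we need only the inequality $|\chi(g)|\leq\chi(1)$. No stability ranges or Kronecker coefficients are involved.

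\begin{remark}
Several of the ideas have precedents. The link between equivariant log concavity and $\mathfrak{sl}_2$ is used by Gui and Xiong \cite{GX}. Splitting a pair of objects into connected components is the method of Li \cite{Li} for matchings. Riccati equations such as \eqref{riccati} are standard in the enumeration of hypermaps \cite{CK}. Comparing the identity with the classes $(r^k)$ is a familiar way to study representations induced from cyclic groups \cite{Sw}. Lemma \ref{free} is a special case of the theory of rank varieties \cite{AAH}. Our proof of Theorem \ref{iso} follows Pagaria's outline, with his spectral sequence and induction replaced by a trace formula and a theorem of Brion--Vergne and Terao.
\end{remark}

\section{Equivariant log concavity}
Let $U=\C^2$, and write characters of $GL(U)$ in the variables $x,y$. We work with sums $f=\sum_nf_n$, where $f_n$ is a symmetric function of degree $n$ with coefficients in $\Q[x,y]$. Call $f$ {\bf effective} if each $f_n$ is the Frobenius character of a representation of $\fS_n\times GL(U)$. Products of effective elements are effective.

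If $V$ is a graded representation of $\fS_n$, the coefficient of the Schur polynomial $s_{(k,j)}(x,y)$ in $\sum x^ky^j\ch(V^k\otimes V^j)$ is
$$\ch(V^k\otimes V^j)-\ch(V^{k+1}\otimes V^{j-1}).$$
So $V$ is strongly equivariantly log concave exactly when this sum is effective.

Fix a sign $\eps$. Put $V_n=A_n$ if $\eps=-1$ and $V_n=C_n$ if $\eps=1$, and define
$$F:=\sum_{n,j,k\geq0}x^ky^j\ch(V_n^k\otimes V_n^j).$$
Let $\psi_d$ be the ring homomorphism with $\psi_d(p_r)=p_{dr}$ on power sums and $\psi_d(\eps t)=(\eps t)^d$ for each grading variable $t$. The operations
$$\Exp f:=\exp\sum_{d\geq1}\frac{\psi_df}{d},\qquad \Log f:=\sum_{d\geq1}\frac{\mu(d)}{d}\,\psi_d\log f$$
are mutually inverse and preserve integrality. The first computes the character of a symmetric algebra, in which elements of odd degree in $x,y$ anticommute when $\eps=-1$. It therefore preserves effectivity.

The characters of $V_n$ are classical \cite{LS,SW}; see also \cite[Theorem 2.7]{HR}. They are given by
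\begin{equation}\label{classical}
\sum_{n,i}t^i\ch V^i_n=\Exp\sum_{n\geq1}t^{n-1}\lambda_n,\qquad
\lambda_n:=\ch V_n^{n-1}=\frac1n\sum_{rk=n}\mu(r)\,\eps^{n-k}p_r^k.
\end{equation}
Expanding the exponential gives $\prod_r(1-\psi_r(t)p_r)^{-\alpha_r/r}$, where $\alpha_r:=\sum_{e\mid r}\mu(e)\psi_{r/e}(1/t)$. Hence a permutation with $c_r$ cycles of length $r$ has graded trace
\begin{equation}\label{trace}
\prod_{r\geq1}\ \prod_{0\leq j<c_r}\psi_r(t)\,(\alpha_r+jr).
\end{equation}

For $n\geq2$ we have $A_n\cong B_n\otimes\Lambda[\omega]$, where $\omega$ is the sum of the standard generators of $A_n$ \cite[Chapter 3]{OT}. To treat $B_n$ we must therefore divide $F$ by $(1+x)(1+y)$. The next two results make this possible.

\begin{lemma}\label{free}
Let $W$ be a finite dimensional polynomial representation of $\fS_n\times GL(U)$ with an equivariant module structure over the exterior algebra $\Lambda(U)$. If $\ker\xi=\xi W$ for every nonzero $\xi\in U$, then $\ch W$ is $(1+x)(1+y)$ times an effective element.
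\end{lemma}

\begin{proof}
It is enough to show that $W$ is free, since then $\ch W=(1+x)(1+y)\ch(W/UW)$. Forget the group action but keep the grading, and let $\xi,\zeta$ be a basis of $U$. As $\Lambda(U)$ is self-injective, we may split off free summands and assume that $\xi\zeta W=0$. Suppose that $W\neq0$, and let $W_0$ be its lowest graded piece. Every nonzero element of $U$ is injective on $W_0$, and $\zeta W_0\subset\xi W_0$ by exactness. If $c$ is an eigenvalue of $\xi^{-1}\zeta$ on $W_0$, then $\zeta-c\xi$ is not injective there, a contradiction.
\end{proof}

\begin{proposition}\label{model}
Let $\eps=-1$ and $\cN:=\sum_{n\geq1}\lambda_n\big(h_{n-1}(x,y)+xy\,h_{n-2}(x,y)\big)$, where $h_i$ is the complete homogeneous polynomial and $h_{-1}=0$. Then $\Exp\cN-1-p_1$ is $(1+x)(1+y)$ times an effective element.
\end{proposition}

\begin{proof}
Let $R$ be the free supercommutative algebra on an even copy of $U$ and an odd copy of $\Lambda^2U$, both of weight one. Its weight $j$ part $R_j$ has character $h_j+xy\,h_{j-1}$. For $\xi\in U$, let $d_\xi$ be the odd derivation that sends $\zeta\in U$ to $\xi\wedge\zeta$ and kills $\Lambda^2U$. If $\xi\neq0$, its cohomology is $\C[\xi]$.

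Brieskorn's decomposition \cite[Chapter 3]{OT} writes $A_n$ as a sum of pieces $A_\pi$ over set partitions $\pi$, where $A_\pi$ is the tensor product of the top degree parts of the algebras of the blocks. With Koszul signs understood, the degree $n$ part of $\Exp\cN$ is the character of
$$W:=\bigoplus_\pi A_\pi\otimes\bigotimes_{S\in\pi}R_{|S|-1}.$$
Multiplication by $\omega$ maps $A_\pi$ to the pieces $A_{\pi'}$ for which $\pi'$ merges two blocks of $\pi$. Tensor each such component with the map $f\otimes g\mapsto\xi fg$ on the two corresponding factors of $R$, and call the sum $\omega_\xi$. The effect of two merges on the factors of $R$ does not depend on their order, so $\omega^2=0$ implies $\omega_\xi^2=0$. Also $\omega_\xi$ anticommutes with $d_\xi$, because $d_\xi\xi=0$. The operators $\omega_\xi+d_\xi$ are linear in $\xi$, so they make $W$ an equivariant $\Lambda(U)$-module.

Let $\xi\neq0$. The sum of the spaces $A_\pi\otimes\bigotimes_S\xi^{|S|-1}$ is a subcomplex isomorphic to $(A_n\otimes\C,\omega)$, which is exact for $n\geq2$. Filtering by the number of blocks shows that its inclusion is a quasi-isomorphism. Now apply Lemma \ref{free}.
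\end{proof}

\section{Plethystic logarithms}
Put $a=1/x$ and $b=1/y$, and abbreviate
$$u=a+b,\quad v=ab,\quad w=u+1,\quad P=(1+a)(1+b)=w+v,\quad Q=(1-\eps a)(1-\eps b).$$
From now on $h_i=h_i(a,b)$, with $h_i=0$ for $i<0$, and $s_{ij}=v^jh_{i-j}$. Let $\alpha_r$ and $\beta_r$ be $\sum_{e\mid r}\mu(e)\psi_{r/e}(a)$ and $\sum_{e\mid r}\mu(e)\psi_{r/e}(b)$.

By \eqref{trace}, $F=\prod_r\Phi(\alpha_r,\beta_r,r;(xy)^rp_r)$, where
$$\Phi(\alpha,\beta,\rho;z):=\sum_{c\geq0}\frac{z^c}{\rho^c\,c!}\prod_{0\leq j<c}(\alpha+j\rho)(\beta+j\rho).$$
With $\theta=\rho z\,d/dz$, we have $\theta\Phi=z(\alpha+\theta)(\beta+\theta)\Phi$. So $g=\theta\log\Phi$ satisfies $g=z\big((\alpha+g)(\beta+g)+\theta g\big)$. Writing $g=\alpha\beta\sum_{l\geq0}J_l(\alpha,\beta,\rho)z^{l+1}$, we get $J_0=1$ and
\begin{equation}\label{riccati}
J_l=(\alpha+\beta+\rho l)J_{l-1}+\alpha\beta\sum_{i+j=l-2}J_iJ_j.
\end{equation}
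It follows that $\cC:=\Log F$ is given by
\begin{equation}\label{log}
\cC_n=\frac{(xy)^{n-1}}{n}\sum_{rk=n}f_{n,r}\,p_r^k,\qquad
f_{n,r}:=\frac1v\sum_{de=r}\mu(d)\,\psi_d\big(\alpha_e\beta_e\,J_{k-1}(\alpha_e,\beta_e,e)\big).
\end{equation}
Each $f_{n,r}$ is a symmetric polynomial in $a,b$. Our task is to compare $f_{n,1}$ with the others.

Write $f\preceq g$ if $g-f$ is a nonnegative combination of the $s_{ij}$. Let $|f|$ be obtained from $f$ by replacing its Schur coefficients with their absolute values. Then $|fg|\preceq|f|\,|g|$. Since $u^\nu$ contains every $s_{ij}$ of degree $\nu$, we have
$$v\preceq u^2,\qquad|\psi_rh_i|\preceq u^{ri},\qquad|a^db^{d'}+a^{d'}b^d|\preceq v\,u^{d+d'-2}\quad(d>d'\geq1).$$

The identity term is $f_{n,1}=G_{n-1}$, where $G_l:=J_l(a,b,1)$. Define $Y_0=0$ and
\begin{equation}\label{Y}
Y_l=G_{l-1}+(u+l+1)Y_{l-1}+v\sum_{i+j=l-2}G_iY_j,\qquad
\Gamma_n:=\sum_{i=0}^{n-3}w^i\,(Y_{n-2-i}+h_{n-3-i}).
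\end{equation}
All of these polynomials are $\succeq0$. Discard the quadratic sums in \eqref{riccati} and \eqref{Y}. Induction on $q\geq1$ then gives
\begin{equation}\label{steps}
G_{m+q}\succeq G_m\prod_{i=1}^q(u+m+i),\qquad
Y_{m+q}\succeq w^qY_m+q\,G_m\prod_{i=2}^q(u+m+i).
\end{equation}
For the second inequality, use $(u+m+1)+q(u+m+q+2)=(q+1)(u+m+q+1)$.

\begin{lemma}\label{identity}
We have $G_{n-1}=h_{n-1}+h_{n-2}+P\,\Gamma_n$.
\end{lemma}

\begin{proof}
Put $\Delta_l:=G_{l+1}-wG_l=lG_l+v\sum_{i+j=l-1}G_iG_j$. On the right, expand $G_l$ and each $G_j$ with $j\geq1$ by the rule $G_j=wG_{j-1}+\Delta_{j-1}$. Then substitute $v\sum_{i+j=l-2}G_iG_j=\Delta_{l-1}-(l-1)G_{l-1}$. The result is
$$\Delta_l=PG_{l-1}+(u+l+1)\Delta_{l-1}+v\sum_{i+j=l-2}G_i\Delta_j,$$
so $\Delta_l=PY_l$. Since $h_{l+1}+h_l=w(h_l+h_{l-1})-Ph_{l-1}$, the lemma follows by induction.
\end{proof}

Let $\cH$ be the span of the $h_i$. Setting $a=\pm1$ identifies $\cH$ with the polynomials in $b$. So every symmetric polynomial has a unique expression $f_0+Pg$ with $f_0\in\cH$, and likewise with $Q$ in place of $P$.

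\begin{lemma}\label{divide}
Let $f=f_0+Pg$ or $f=f_0+Qg$, with $f_0\in\cH$. The degree $\nu$ part of $|g|$ is $\preceq c\,u^\nu$ in each of the following cases.
\begin{enumerate}
\item $c$ is the sum of the absolute values of the coefficients in $f$ of those $s_{ij}$ with $j\geq1$ and $i+j\geq\nu+2$.
\item $c=\binom{\nu+2}{2}$, every monomial coefficient of $f$ is $0$ or $\pm1$, and $f_0$ has no terms of degree at most $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
After changing the signs of $a$ and $b$, we need only treat $P$. If $f=s_{ij}$, Pieri's rule shows that $g=\sum(-1)^{i+j-i'-j'}s_{i'j'}$, summed over $i>i'\geq j-1\geq j'\geq0$. This proves (1). In case (2), the degree $m$ part of $|f|$ is $\preceq(m+1)u^m$, and $g$ agrees with the power series $f\sum_i(-1)^ih_i$ through degree $\nu$.
\end{proof}

Say that $f$ is {\bf controlled by} $Z$ if $f=f_0+f_1$ with $f_0\in\cH$ and
$$|f_1|\preceq PZ\ \text{ if }\eps=1,\qquad\qquad f_1=Pg\text{ with }|g|\preceq Z\ \text{ if }\eps=-1.$$
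Controls may be added. For either sign, $f_0+Pg$ and $f_0+Qg$ are controlled by $|g|$. The following is our main estimate.

\begin{proposition}\label{estimate}
Let $n=rk$ with $r\geq2$. If $k\geq2$, then $f_{n,r}$ is controlled by $w^{r-2}Y_{n-r}$. If $k=1$, it is controlled by $w^{n-3}$, to be read as $0$ when $n=2$. These controls, as $r$ runs over the divisors of $n$ greater than $1$, have sum $\preceq\Gamma_n$.
\end{proposition}

The last sentence follows from the others, because the controls are the summands $w^iY_{n-2-i}$ of $\Gamma_n$ with $i=r-2$ for $r\leq n/2$ and with $i=n-3$.

Fix $r\geq2$ for the rest of the section. Break the coefficients of the recursion for $J_l(\alpha_r,\beta_r,r)$ into {\bf atoms}, indexed by divisors $e,e'$ of $r$, as in the table. Here $\varphi$ is Euler's function. In the last row $\{e,e'\}$ is unordered, and the mirror image in $a,b$ is added only if $e\neq e'$.
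\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\text{coefficient}&\text{atom}&\text{label}&\text{defect}&\text{bound}\\\hline
\alpha_r+\beta_r&\mu(e)\psi_{r/e}(u)&e&r-\frac re&u^{r/e}\\
rl&\varphi(e)\,l&e&r&\varphi(e)\,l\\
\alpha_r\beta_r&\mu(e)\mu(e')\psi_{r/e}(a)\psi_{r/e'}(b)+\text{mirror}&\lcm(e,e')&2r-\frac re-\frac r{e'}&v\,u^{r/e+r/e'-2}
\end{array}
\]
This expands $J_l(\alpha_r,\beta_r,r)$ as a sum of products of atoms, which we call {\bf terms}. The label $L(\tau)$ of a term $\tau$ is the least common multiple of the labels of its atoms, and its defect is the sum of their defects. A positive defect is at least $r/2$, and an atom with label greater than $1$ has positive defect.

The summand of \eqref{log} indexed by $e$ keeps exactly the atoms whose labels divide $e$, both in $J_{k-1}$ and in the factor $\alpha\beta$. M\"obius inversion therefore gives
\begin{equation}\label{terms}
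f_{n,r}=\sum_\tau E_{L(\tau)}\,\tau,\qquad
E_L:=\frac1v\sum_{\lcm(e,e',L)=r}\mu(e)\mu(e')\,\psi_{r/e}(a)\,\psi_{r/e'}(b),
\end{equation}
where $\tau$ runs over the terms of $J_{k-1}$.

Let $\|\tau\|$ be the product of the bounds of the atoms of $\tau$, times an extra factor $w^{\min(\delta,r-1)-1}$ for each atom of defect $\delta>0$. The extra factors will absorb $E_L$. Let $K_l$ be the sum of $\|\tau\|$ over the terms of $J_l$, and let $K'_l$ be the sum over those of positive defect.

\begin{lemma}\label{pad}
We have $K_l\preceq G_{rl}$ and $2K_l'\preceq Y_{rl}$.
\end{lemma}

\begin{proof}
There are at most $r/2$ proper divisors $d$ of $r$. So the atoms of positive defect in the first two rows contribute at most $\sigma_l:=(\frac r2u+rl)w^{r-2}$. In the third row, fix a proper divisor $d$ and take the atoms for which $\{r/e,r/e'\}$ is $\{d,r\}$, or is $\{d,d'\}$ with $d'\leq d$. They contribute at most
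$$v\,w^{r-2}\Big(u^{r-1}+\sum_{d'\leq d}u^{d+d'-2}\Big)\preceq v\,w^{2r-3}.$$
With $\eta:=\frac r2w^{2r-3}$, and with all sums below taken over $i+j=l-2$, we obtain
\begin{align*}
K_l&\preceq(u^r+\sigma_l)K_{l-1}+v(u^{2r-2}+\eta)\sum K_iK_j,\\
K'_l&\preceq u^rK'_{l-1}+\sigma_lK_{l-1}+v\sum\big(2u^{2r-2}K_i'K_j+\eta K_iK_j\big).
\end{align*}
Both claims hold for $l=0$, and we proceed by induction. By \eqref{riccati} and \eqref{steps},
\begin{align*}
G_{rl}&\succeq(u+rl)G_{rl-1}+v\sum G_{ri+r-1}G_{rj+r-1}\\
&\succeq(u+rl)w^{r-1}G_{r(l-1)}+v(u+r-1)w^{2r-3}\sum G_{ri}G_{rj}.
\end{align*}
Since $u^r+\sigma_l\preceq(u+rl)w^{r-1}$ and $u^{2r-2}+\eta\preceq(u+r-1)w^{2r-3}$, this proves the first claim.

For the second, derive \eqref{steps} with $m=r(l-1)$ and $q=r$, but keep the quadratic sums from the last two applications of \eqref{Y}. This gives
$$Y_{rl}\succeq u^rY_{r(l-1)}+r(u+rl)w^{r-2}G_{r(l-1)}+v\sum\big(G_{rj+r-1}+wG_{rj+r-2}\big)Y_{ri+r-1}.$$
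The coefficient of $G_{r(l-1)}$ is $\succeq2\sigma_l$. By \eqref{steps}, each summand of the last sum is
$$\succeq2w^{r-1}G_{rj}\big(u^{r-1}Y_{ri}+(r-1)w^{r-2}G_{ri}\big)\succeq2u^{2r-2}Y_{ri}G_{rj}+2\eta\,G_{ri}G_{rj}.$$
Comparing with the bound on $K'_l$ completes the induction.
\end{proof}

\begin{lemma}\label{adams}
For $k\geq3$, we have $|\psi_r\Gamma_k|\preceq\Gamma_{r(k-3)+3}$.
\end{lemma}

\begin{proof}
The terms of $J_l$ with label $1$ sum to $\psi_rG_l$, so $|\psi_rG_l|\preceq G_{rl}$ by Lemma \ref{pad}. We claim that $|\psi_rY_l|\preceq Y_m$ for $l\geq1$, where $m=r(l-1)+1$. This is clear for $l=1$. For $l\geq2$, induction and \eqref{steps} give
\begin{align*}
|\psi_rY_l|&\preceq G_{m-1}+(u^r+l+1)Y_{m-r}+v\,u^{2r-2}\sum G_{ri}Y_{r(j-1)+1}\\
&\preceq G_{m-1}+(u+m+1)Y_{m-1}+v\sum G_{ri+r-1}Y_{rj}\preceq Y_m,
\end{align*}
where the sums are over $i+j=l-2$ with $j\geq1$.

Now $\Gamma_3=2$ and $\Gamma_k=w\Gamma_{k-1}+Y_{k-2}+h_{k-3}$. For $k\geq4$ and $m=r(k-3)+3$, induction gives
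$$|\psi_r\Gamma_k|\preceq w^r\Gamma_{m-r}+Y_{m-2}+u^{m-3}\preceq w^r\Gamma_{m-r}+Y_{m-2}+wY_{m-3}\preceq\Gamma_m.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{estimate}]
We split the sum \eqref{terms} according to the label.

\medskip\noindent{\em Terms with label $L>1$.}
Set $a=\eps$ in $E_L$, so that each $\psi_d(a)$ becomes $\eps$. If a prime $p$ divides $L$, the summands indexed by $e$ and $pe$, for $p\nmid e$, cancel. By symmetry, $E_L=Q\bar E$ for a polynomial $\bar E$.

Let $\tau$ be a term with label $L$ and defect $\delta$. Any list of divisors $e_i$ with least common multiple $r$ satisfies $\sum(r-r/e_i)\geq r-1$. Hence $\deg E_L\leq r-1+\delta$, and so
$$\deg\bar E\leq\min(r-3+\delta,\ 2r-4).$$
Let $N$ be $r-2$ plus the total exponent of the extra factors in $\|\tau\|$. If $\tau$ has just one atom of positive defect and $\delta\leq r-1$, then $N=r-3+\delta$. Otherwise $N\geq2r-4$. In either case $N\geq\deg\bar E$ and $N\geq\frac32r-3$.

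We claim that $|\bar E|\preceq w^N$. In degrees $\nu\leq N-2$ this follows from Lemma \ref{divide}(2), because $\binom{\nu+2}2\leq\binom N\nu$. The only possible parts of $E_L$ of degree at least $\frac32r-2$ are $v^{r-1}$ and, for even $r$, the polynomial $\pm(a^{r-1}b^{r/2-1}+a^{r/2-1}b^{r-1})$. So Lemma \ref{divide}(1) gives $c\leq1$ in degree $N$. In degree $N-1$ it gives $c\leq1$ for odd $r$ and $c\leq3\leq N$ for even $r\geq4$, while $N=0$ if $r=2$. This proves the claim.

Thus $E_L\tau$ is controlled by $w^{r-2}\|\tau\|$. By Lemma \ref{pad}, the terms with label greater than $1$ are together controlled by $\frac12w^{r-2}Y_{n-r}$.

\medskip\noindent{\em Terms with label $1$.}
These contribute $E\,\psi_rG_{k-1}$, where $E:=E_1$. We may assume that $r$ is squarefree, since otherwise $E=0$. When we set $a=\eps$, the cancellation above removes every summand with $e'>1$ and leaves $\pm b^{r-1}$. Therefore
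$$E=\pm(h_{r-1}-\eps h_{r-2})+Q\bar E$$
for a new polynomial $\bar E$. If $r=2$, then $E=1\pm u$ and $\bar E=0$. If $r\geq3$, then $E$ is $\pm(a^{r-1}+b^{r-1})$ plus terms of degree at most $r-3$. The degree $\nu$ part of $|E|$ is $\preceq(\nu+1)u^\nu$, so $|E|\preceq w^{r-1}$. Applying Lemma \ref{divide}(1) in degrees $r-3$ and $r-4$, and Lemma \ref{divide}(2) in lower degrees, gives $|\bar E|\preceq w^{r-3}$. Since $f_{r,r}=E$, this settles the case $k=1$.

Let $k\geq2$. By Lemma \ref{identity}, $E\,\psi_rG_{k-1}$ is the sum of three pieces.

\smallskip
(i) The first is $Q\bar E\,\psi_r(h_{k-1}+h_{k-2})$. It vanishes if $r=2$, and it is otherwise controlled by $w^{n-3}$.

\smallskip
(ii) The second is $\pm(h_{r-1}-\eps h_{r-2})\,\psi_r(h_{k-1}+h_{k-2})$. Comparing monomials gives
$$h_{r-1}\psi_rh_j=\pm h_{rj+r-1},\qquad h_{r-2}\psi_rh_j=\pm h_{rj+r-2}\pm v^{r-1}\psi_rh_{j-1}.$$
So modulo $\cH$ this piece is $\pm v^{r-1}\psi_rh_{k-2}\pm v^{r-1}\psi_rh_{k-3}$. That polynomial has degree $n-2$, and the absolute values of its Schur coefficients sum to at most $2k-3$. By Lemma \ref{divide}(1), the piece is controlled by $(2k-3)w^{n-4}$.

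\smallskip
(iii) The third is $E\,\psi_r(P)\,\psi_r(\Gamma_k)$, which vanishes if $k=2$. If $\eps=1$, then $|\psi_rP|\preceq v^r+u^r+1\preceq P^2w^{2r-4}$. If $\eps=-1$, then
$$|\psi_r(P)/P|=\sum_{i=0}^{r-1}h_i+\sum_{j=1}^{r-1}s_{r-1,j}\preceq w^{r-1}+v\,w^{2r-4}\preceq Pw^{2r-4}.$$
For $k\geq3$, put $m=n-3r+2$. By Lemmas \ref{adams} and \ref{identity}, the piece is controlled by $w^{3r-5}P\,\Gamma_{m+1}\preceq w^{3r-5}G_m$.

\smallskip
It remains to see that these three controls have sum $\preceq\frac12w^{r-2}Y_{n-r}$. If $k=2$, then \eqref{steps} with $m=0$ and $q=r$ gives $\frac12w^{r-2}Y_r\succeq w^{n-3}+w^{n-4}$, as required. If $k\geq3$, put $\Omega:=w^{3r-6}G_m\succeq w^{n-4}$. The three controls sum to at most $\big((r-1)w+2k-3\big)\Omega$, because (i) is absent when $r=2$. On the other hand, \eqref{steps} with $q=2r-2$ gives
$$\tfrac12w^{r-2}Y_{n-r}\succeq(r-1)(u+n-r)\,\Omega\succeq(r-1)(w+2k-3)\,\Omega.\qedhere$$
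\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{iso}]
Take $\eps=1$, and let $\mathfrak h$ be the standard $(n-1)$-dimensional representation, placed in degree one. We use the following known isomorphisms of graded representations:
$$OT_n\cong\Sym(\mathfrak h)\otimes M_n\ \ \text{\cite[Proposition 7]{PS}},\qquad
C_n\cong D_n\otimes(\Q\oplus\mathfrak h)\ \ \text{\cite[Proposition 2.5]{MPY}}.$$
Let $T_n\subset OT_n$ be spanned by the monomials whose underlying graph on $\{1,\ldots,n\}$ is connected. By \cite[Propositions 2.1 and 2.2]{Te}, which rest on \cite{BV}, $OT_n$ is the direct sum over set partitions of the tensor products of the spaces $T_{|S|}$ of the blocks. Moreover, differentiation gives a natural isomorphism $\Sym(\mathfrak h)\otimes T_n^{n-1}\cong T_n$. Finally $T_n^{n-1}\cong C_n^{n-1}$, since $C_n$ is the quotient of $OT_n$ by the squares of the generators and connected monomials of degree $n-1$ are squarefree.

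The substitution $p_r\mapsto(1-t^r)p_r$ commutes with $\Exp$ and sends $\ch(\Sym(\mathfrak h)\otimes X)$ to $(1-t)\ch X$. Applying it to $\sum\ch OT_n=\Exp\sum\ch T_n$ gives
$$1+(1-t)\sum_{n\geq1}\ch M_n=\Exp\Big((1-t)\sum_{n\geq1}t^{n-1}\lambda_n\Big)=(1-tp_1)\sum_{n\geq0}\ch C_n.$$
Here we used \eqref{classical} and its consequence $\Exp\sum t^n\lambda_n=(1-tp_1)^{-1}$. Multiplication by $1-tp_1$ replaces the factor $\prod_{j<c_1}(1+jt)$ in \eqref{trace} with $\prod_{j<c_1}(1+(j-1)t)$. Hence
$$\big(1+(c_1-1)t\big)\tr(g\,|\,M_n)=\tr(g\,|\,C_n)=\big(1+(c_1-1)t\big)\tr(g\,|\,D_n)$$
for every permutation $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $|\chi(g)|\leq\chi(1)$ for every character $\chi$, both $p_1^n+p_r^k$ and $p_1^n-p_r^k$ are Schur positive when $rk=n$. It follows that
\begin{equation}\label{dominate}
\sum_{r>1}|g_r|\preceq g_1\quad\Longrightarrow\quad\sum_{rk=n}g_r\,p_r^k\ \text{ is a nonnegative combination of the }s_{ij}\,s_\lambda.
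\end{equation}
Note also that $(xy)^ms_{ij}=s_{(m-j,\,m-i)}(x,y)$, and that $\cC$ is integral and polynomial in $x,y$ because $F$ is.

We first treat $C_n$, so let $\eps=1$. By Lemma \ref{identity} and Proposition \ref{estimate}, the polynomials $f_{n,r}$ satisfy the hypothesis of \eqref{dominate} after we subtract elements of $\cH$. So the coefficient of $(xy)^{n-1}s_{ij}$ in $\cC_n$ is Schur positive for $j\geq1$. The coefficients with $j=0$ are found by setting $b=0$, that is, by extracting the coefficient of $y^{n-1}$ in $\cC_n$. Each $\cC_m$ has degree at most $m-1$ in $y$, so this is also the coefficient of $y^{n-1}$ in $F_n$, which is the character of $C_n\otimes C_n^{n-1}$. Thus $\cC$ is effective, and so is $F=\Exp\cC$.

Now let $\eps=-1$. Lemma \ref{identity}, Proposition \ref{estimate}, and \eqref{dominate} give
$$\cC_n=\cC_n^0+(1+x)(1+y)\,\widehat\cC_n,$$
where $\cC_n^0$ has coefficients in $(xy)^{n-1}\cH$ and $\widehat\cC_n$ has nonnegative Schur coefficients. The element $\cN_n=\lambda_n(xy)^{n-1}(h_{n-1}+h_{n-2})$ also has coefficients in $(xy)^{n-1}\cH$. The substitution $x=-1$ commutes with $\Exp$. It sends $F$ to $1+p_1$, and it does the same to $\Exp\cN$ by Proposition \ref{model}. So $\cC_n^0$ and $\cN_n$ agree at $x=-1$, which forces $\cC_n^0=\cN_n$. In particular $\widehat\cC=(\cC-\cN)/\big((1+x)(1+y)\big)$ is integral, and hence is the character of a representation $X$.

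The series $\Exp\big((1+x)(1+y)\widehat\cC\,\big)$ is the character of the graded symmetric algebra on $\Lambda(U)\otimes X$. Each nonzero $\xi\in U$ acts exactly on $\Lambda(U)\otimes X$. Acting as a derivation, it is therefore exact on every positive symmetric power. Lemma \ref{free} and Proposition \ref{model} now give effective elements $Z$ and $Z'$ with
$$F=\Exp\cN\cdot\Exp\big((1+x)(1+y)\widehat\cC\,\big)=\big(1+p_1+(1+x)(1+y)Z\big)\big(1+(1+x)(1+y)Z'\big).$$
For $n\geq2$, it follows that $F_n/\big((1+x)(1+y)\big)$ is effective. This quotient is the character of $B_n\otimes B_n$, so the theorem holds for $B_n$. Multiplying by $(1+x)(1+y)$ proves it for $A_n$. For $n\leq1$ there is nothing to prove.
\end{proof}

\begin{remark}
For both signs we have shown that $\cC$ is effective, and $\cC_1=p_1$. Hence $F=\Exp(p_1)\Exp(\cC-p_1)$ with effective second factor. By \cite[Theorem 4.1.5]{CEF}, that factor records the generators of the $\operatorname{FI}^\sharp$-modules $V^k\otimes V^j$ and determines them. So the embeddings for $A_n$ and $C_n$ can be chosen to be maps of $\operatorname{FI}^\sharp$-modules, as predicted in \cite[Conjecture 1.1]{Ho}.
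\end{remark}

\end{document}
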